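\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[An invariance principle for increments of local time]{An almost sure
invariance principle for moments in space of the increments of Brownian local time}
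\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an almost sure invariance principle for the compensated moments in
space of the increments of Brownian local time. For every order $q\ge2$, one
Brownian sheet approximates these moments with a polynomially small error,
uniformly in time and for all small increments at once. The limit theorems of
Chen et al., Rosen and Campese follow, as do an integral test and a law of the
iterated logarithm which is valid at all times simultaneously. We also prove
Strassen's law for H\"older continuous functions of the increments. This gives
the exact almost sure rate of convergence of the $L^p$ moduli of continuity, for
every real $p>0$. The proofs rest on Hermite martingales in the time variable, a
coupling for countable families of martingales and the Ray--Knight theorem.
\end{abstract}
\maketitle

\section{Introduction}

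Let $B$ be a standard Brownian motion and $(L_t^x)$ its jointly continuous local
time. For $h>0$, put
\[
 U_t^{x,h}=\frac{L_t^{x+h}-L_t^x}{\sqrt h},\qquad
 \bar L_t^{x,h}=\frac1h\int_x^{x+h}L_t^y\dd y .
\]
Marcus and Rosen \cite{MR08} showed that for $p\ge1$ and $t>0$, almost surely,
\begin{equation}\label{eq:lln}
 \int_\R|U_t^{x,h}|^p\dd x\longrightarrow
 2^p\E|N|^p\int_\R(L_t^x)^{p/2}\dd x\qquad(h\to0),
\end{equation}
where $N$ is a standard Gaussian random variable. The fluctuations in law of such
integrals were found for the square by Chen, Li, Marcus and Rosen \cite{CLMR10}
and for the cube by Rosen \cite{Ros11a}. Further proofs are in
\cite{HN09,HN10,Ros11b}. Campese \cite{Cam17} then treated all integer powers. Let
\[
 H_q(u,a)=\sum_{k=0}^{\lfloor q/2\rfloor}\frac{(-1)^kq!}{2^kk!(q-2k)!}\,u^{q-2k}a^k
\]
be the Hermite polynomials and define
\[
 S_q(t,h)=\frac1{\sqrt h}\int_\R H_q\big(U_t^{x,h},4\bar L_t^{x,h}\big)\dd x,
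 \qquad \alpha_q(t)=\int_\R(L_t^x)^q\dd x .
\]
Thus $S_q(t,h)=h^{-(q+1)/2}\big(\int(L_t^{x+h}-L_t^x)^q\dd x+R_{q,h}\big)$, where
$R_{q,h}$ is the compensator of \cite{Cam17}. One has $R_{2,h}=-4ht$ and
$R_{3,h}=0$. Campese's theorem states that for $q\ge2$ and fixed $t$,
\begin{equation}\label{eq:campese}
 S_q(t,h)\xrightarrow{\ d\ }c_q\sqrt{\alpha_q(t)}\,N,\qquad
 c_q^2=\frac{2^{2q+1}q!}{q+1},
\end{equation}
with $N$ independent of the local time. More recently, Campese, Lengert and
Podolskij \cite{CLP24} proved stable convergence, at a fixed time, for
$\int f(U_t^{x,h})\dd x$ centered at its limit. They assume that $f\in C^1$,
$f(0)=0$, and that $f$ and $f'$ have polynomial growth.

These are all statements about distributions. They do not describe what happens
along a given Brownian path as $h$ decreases. To our knowledge, the exact almost
sure size of the error in \eqref{eq:lln} has not been determined, even for $p=2$.
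Our main result replaces \eqref{eq:campese} by a pathwise approximation. Given a
standard Brownian sheet $W$ on $[0,\infty)^2$, define the Gaussian field
\begin{equation}\label{eq:gamma}
 \Gamma_q(a,h)=\frac{2^q\sqrt{q\cdot q!}}{h^{(q+1)/2}}\int_0^hW(a,r^{q-1})\dd r .
\end{equation}
It is a Brownian motion with variance $c_q^2$ in $a$, and it is stationary in
$\log h$.

\begin{theorem}\label{thm:main}
Let $q\ge2$ be an integer. On an extension of the probability space there is a
Brownian sheet $W$ such that almost surely, for every $T>0$,
\[
 \sup_{t\le T}\big|S_q(t,h)-\Gamma_q(\alpha_q(t),h)\big|=O(h^{1/400})
 \qquad(h\to0).
\]
\end{theorem}

We write $b(h)=\sqrt{2\log\log(1/h)}$. Stable convergence means convergence in
law jointly with any random variable on the original space.

\begin{corollary}\label{cor:main}
Let $q\ge2$ be an integer.
\begin{enumerate}
\item[(i)] As $h\to0$, the field $(t,\lambda)\mapsto S_q(t,\lambda h)$ converges
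stably in $C([0,\infty)\times(0,\infty))$ to $\Gamma_q'(\alpha_q(t),\lambda)$,
where $\Gamma'_q$ is a copy of $\Gamma_q$ independent of the original space.
\item[(ii)] Almost surely, for all $t\ge0$,
\[
 \limsup_{h\to0}\frac{\pm S_q(t,h)}{b(h)}=c_q\sqrt{\alpha_q(t)} .
\]
\item[(iii)] Let $t>0$ and let $\varphi$ be positive and increasing. Then
\[
 \Prob\Big(S_q(t,h)>c_q\sqrt{\alpha_q(t)}\,\varphi\big(\log\tfrac1h\big)
 \text{ for arbitrarily small }h\Big)
\]
equals $0$ if $\int^\infty e^{-\varphi(s)^2/2}\dd s<\infty$, and $1$ otherwise.
\end{enumerate}
\end{corollary}

Evaluating (i) at one point gives back \eqref{eq:campese}. Our second result
removes the compensator and the restriction to integer powers. Suppose that for
some $\gamma\in(0,1]$ and $C>0$,
\begin{equation}\label{eq:f}
 f(0)=0,\qquad |f(u)-f(v)|\le C|u-v|^\gamma(1+|u|+|v|)^C\quad(u,v\in\R).
\end{equation}
This class contains the functions of \cite{CLP24} and $|u|^p$ for all $p>0$. Put
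$f_j(z)=\E[f(2\sqrt zN)H_j(N,1)]/\sqrt{j!}$ for $z\ge0$, and
\[
 V(t,h)=\frac1{\sqrt h}\int_\R\big(f(U_t^{x,h})-f_0(L_t^x)\big)\dd x .
\]
Define a symmetric random kernel $\cK$ by setting, for $s\le t$ and with $0/0=0$,
\begin{equation}\label{eq:kernel}
 \cK(s,t)=\sum_{j\ge2}\frac2{j+1}\int_\R f_j(L_s^x)f_j(L_t^x)
 \Big(\frac{L_s^x}{L_t^x}\Big)^{j/2}\dd x .
\end{equation}
Let $\cC_T$ be the unit ball of its reproducing kernel space on $[0,T]$. This is
the set of $g\in C[0,T]$ with $(\int g\dd\mu)^2\le\iint\cK\dd\mu\dd\mu$ for all
finitely supported signed measures $\mu$.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:f} and let $T>0$. Almost surely, $V(\cdot,h)/b(h)$ is relatively
compact in $C[0,T]$ as $h\to0$, and its set of limit points is $\cC_T$. In
particular, almost surely, for all $t\ge0$,
\[
 \limsup_{h\to0}\frac{\pm V(t,h)}{b(h)}=\sqrt{\cK(t,t)} .
\]
Moreover, $V(\cdot,h)$ converges stably in $C[0,T]$ to a process which, given $B$,
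is centered Gaussian with covariance $\cK$.
\end{theorem}

The last assertion contains the limit theorem for $\int_\R f(U_t^{x,h})\dd x$ of
\cite{CLP24}. Taking $f(u)=|u|^p$, we obtain the exact rate in \eqref{eq:lln}. For
every $p>0$, almost surely, for all $t$,
\[
 \limsup_{h\to0}\frac{\pm\big(\int|U_t^{x,h}|^p\dd x
 -2^p\E|N|^p\int(L_t^x)^{p/2}\dd x\big)}{\sqrt{2h\log\log(1/h)}}
 =2^p\sigma_p\Big(\int_\R(L_t^x)^p\dd x\Big)^{1/2},
\]
where $\sigma_p^2=2\sum_{j\ge2}\big(\E[|N|^pH_j(N,1)]\big)^2/(j+1)!$.

The proof of Theorem~\ref{thm:main} runs as follows. By Tanaka's formula,
$U_t^{x,h}$ is close to a martingale in $t$ with bracket $4\bar L_t^{x,h}$, so
that $S_q(\cdot,h)$ is close to a martingale as well. Martingales in time were
used for $q=2,3$ in \cite{HN09,HN10,Ros11b}. The use of Hermite polynomials comes
from \cite{Cam17}, where they are martingales in space. Our key estimate computes
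the bracket between two arbitrary scales, with an error which is a power of the
\emph{smaller} one. The errors are therefore summable over all scales, and a small
independent noise turns the whole family into an exactly Gaussian one. For
Theorem~\ref{thm:general} we return to the space variable, in order to approximate
$V$ by combinations of localized versions of the $S_q$.

Section~\ref{s:prelim} fixes notation and states the results that we quote. The
martingales and their brackets are studied in Section~\ref{s:mart}.
Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{s:main}, and
Theorem~\ref{thm:general} in Section~\ref{s:general}.

\section{Preliminaries and notation}\label{s:prelim}

The letter $C$ stands for constants which may change between occurrences, and
$(\mathcal F_t)$ is the augmented filtration of $B$. From
$e^{\theta u-\theta^2a/2}=\sum_q\theta^qH_q(u,a)/q!$ we get
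\begin{equation}\label{eq:hermite}
 H_q(cu,c^2a)=c^qH_q(u,a),\qquad
 H_q(u+v,a)=\sum_{n=0}^q\binom qn v^nH_{q-n}(u,a).
\end{equation}
If $M$ is a continuous local martingale started at zero, then
$\mathrm dH_q(M,\br M)=qH_{q-1}(M,\br M)\dd M$; see \cite{SK76} or
\cite[Ch.~IV]{RY99}.

For an interval $I$ with nonempty interior, $S_q^I$ and $\alpha_q^I$ are defined
like $S_q$ and $\alpha_q$, with the integral restricted to $I$. By the occupation
times formula,
\begin{equation}\label{eq:clock}
 \alpha_q^I(t)=q\int_0^t\one_I(B_s)(L_s^{B_s})^{q-1}\dd s,
\end{equation}
and $\alpha_q^I(t)\to\infty$ almost surely by recurrence. A direct integration in
\eqref{eq:gamma} gives, for $h'\le h$,
\begin{equation}\label{eq:cov}
\begin{gathered}
 \E[\Gamma_q(a,h)\Gamma_q(a',h')]=c_q^2\,(a\wedge a')\,\rho_q(h'/h),\\
 \rho_q(\lambda)=\tfrac{q+1}2\lambda^{(q-1)/2}-\tfrac{q-1}2\lambda^{(q+1)/2}.
\end{gathered}
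\end{equation}
Note that $\rho_q(e^{-s})=1-\frac{q^2-1}8s^2+o(s^2)$ as $s\to0$.

We use a notation for high probability bounds borrowed from \cite{EKY13}. Let
$\eta$ be a small parameter and $T_\eta=\log(1/\eta)$. For a random $X$ and a
deterministic $y>0$, we write $X\prec y$ if, for all $\varepsilon,D>0$,
\[
 \Prob(|X|>\eta^{-\varepsilon}y)\le\eta^D\qquad\text{for }\eta\le\eta_0(\varepsilon,D),
\]
uniformly in any other deterministic parameters. Three facts will be used
throughout Sections~\ref{s:mart} and~\ref{s:main}.

(H) For $\theta<1/2$, the $\theta$-H\"older constants of $B$ on $[0,1]$ and of $L$
on $[0,1]\times\R$ have moments of all orders. This follows from Kolmogorov's
criterion, as in \cite[Ch.~VI, \S1]{RY99}, and the Gaussian tail of the range. By
scaling, the constants up to time $T_\eta$ are $\prec1$. Hence, up to that time,
$\sup|B|\prec1$, $\sup L\prec1$, and the moduli of continuity of $B$ and $L$ at a
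distance $r\in[\eta,1]$ are $\prec\sqrt r$.

(M) If $X$ is a continuous local martingale with $X_0=0$ and
$\br X_{T_\eta}\prec y^2$, then $\sup_{t\le T_\eta}|X_t|\prec y$. Indeed,
$\Prob(\sup|X|>\lambda,\br X_{T_\eta}\le v)\le2e^{-\lambda^2/2v}$.

(N) Apart from the stochastic integrals $X_q^I$, the fields of
Section~\ref{s:mart} are built from $B$ and $L$ by sums, products and Lebesgue
integrals. By (H), they are $1/3$-H\"older in all their arguments, with constants
$\prec\eta^{-C}$. Except on an event of probability $O(\eta^D)$ for all $D$, they
vanish when the space variable is outside $[-R,R]$, where $R=2+\log^2(1/\eta)$. A
union bound over a net of mesh $\eta^{C'}$ shows that a pointwise bound $\prec y$,
with $y\ge\eta$, also holds for the supremum over all arguments. We pass to such
suprema without further comment.

Next, we state four known results.

\begin{theorem}[{\cite{Gol79}; see also \cite[Ch.~4]{Tho00}}]\label{thm:gold}
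Let $\xi$ and $\xi'$ be random sequences of real numbers. Suppose that the total
variation distance between the laws of $(\xi_i)_{i\ge k}$ and $(\xi_i')_{i\ge k}$
tends to zero as $k\to\infty$. Then there is a coupling in which, almost surely,
$\xi_i=\xi_i'$ for all large $i$.
\end{theorem}

\begin{theorem}[\cite{QW71}]\label{thm:qw}
Let $Y$ be a continuous, centered, stationary Gaussian process. Suppose that its
covariance is $1-cs^2+o(s^2)$ at zero and $O(s^{-c'})$ at infinity, with $c,c'>0$.
For positive increasing $\varphi$, the probability that $Y(s)>\varphi(s)$ for
arbitrarily large $s$ is $0$ or $1$ according as
$\int^\infty e^{-\varphi^2/2}\dd s$ is finite or infinite.
\end{theorem}

\begin{theorem}[{\cite[Thm.~4.1]{Pin94}}]\label{thm:pin}
There is an absolute constant $C$ such that, for martingale differences $\xi_k$
with respect to a filtration $(\cG_k)$ and all $p\ge2$,
\[
 \Big\|\sum_k\xi_k\Big\|_p\le
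 C\sqrt p\,\Big\|\Big(\sum_k\E[\xi_k^2|\cG_{k-1}]\Big)^{1/2}\Big\|_p
 +Cp\,\big\|\max_k|\xi_k|\big\|_p .
\]
\end{theorem}

The fourth is a form of the Ray--Knight theorem in which time is integrated out
(compare \cite{BY88,Leu98}). We recall how it is obtained.

\begin{theorem}\label{thm:rk}
For Brownian motion started at $y$ and measurable $\Psi\ge0$,
\[
 \int_0^\infty\E_y\Psi\Big(\min_{s\le t}B_s,B_t,L_t^\cdot\Big)\dd t
 =2\iint_{m<y\wedge r}\E\Psi(m,r,Z)\dd m\dd r .
\]
Here $Z$ vanishes on $(-\infty,m]$ and solves
\begin{equation}\label{eq:besq}
 \mathrm dZ_x=\delta(x)\dd x+2\sqrt{Z_x}\dd\beta_x
\end{equation}
for a Brownian motion $\beta$, with
$\delta(x)=2\cdot\one_{\{x>m\}}(\one_{\{x<y\}}+\one_{\{x<r\}})$.
\end{theorem}

\begin{proof}
Let $k_a$ be the density of the first passage time over a distance $a$. The
minimum on $[0,t]$, the endpoint and the time of the minimum have joint density
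$2k_{y-m}(s)k_{r-m}(t-s)$. Given these, the path before the minimum and the
reversed path after it are independent Brownian motions, started at $y$ and $r$
and conditioned to first hit $m$ at times $s$ and $t-s$ (see \cite{PY96}).
Integration over $s$ and $t$ removes the conditioning. The local time of a Brownian
motion run from $y$ until it hits $m$ solves \eqref{eq:besq} with
$\delta=2\cdot\one_{(m,y)}$ \cite[Thm.~VI.52.1]{RW00}. Finally, independent
solutions of \eqref{eq:besq} add up to a solution, and their dimensions add.
\end{proof}

We also need Strassen's law for the fields $\Gamma_q$. The proof is the classical
one from \cite{Str64}.

\begin{lemma}\label{lem:strassen}
Let $\Gamma$ be a finite vector of independent fields of the form $\Gamma_q/c_q$,
not necessarily of the same order. Almost surely, the following holds for every
$A\in\mathbb N$.
\begin{enumerate}
\item[(a)] Let $\omega(d,h)$ be the supremum of $|\Gamma(a,h)-\Gamma(a',h')|$ over
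$a,a'\le A$ with $|a-a'|\le d$ and over $|h'-h|\le dh$. Then
$\lim_{d\to0}\limsup_{h\to0}\omega(d,h)/b(h)=0$.
\item[(b)] As $h\to0$, $\Gamma(\cdot,h)/b(h)$ is relatively compact for uniform
convergence on $[0,A]$. Its limit set is $\{g:g(0)=0,\ \int_0^A|g'|^2\le1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The supremum of $\omega(d,h)$ over $h\in[e^{-k-1},e^{-k}]$ has a law which does
not depend on $k$. It is the supremum of a continuous Gaussian field with variance
at most $Cd$. Borell's inequality and the Borel--Cantelli lemma bound the upper
limit in (a) by $C\sqrt d$. This proves (a) and the relative compactness.

Fix a dyadic partition of $[0,A]$. Let $Y(s)$ be the vector of the increments of
$\Gamma(\cdot,e^{-s})$ over its intervals, normalized to unit variance, with one
extra coordinate taken from $[A,A+1]$. For a unit vector $\theta$, the covariance
of $\theta\cdot Y$ is a convex combination of functions $\rho_q(e^{-|s|})$. By
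Theorem~\ref{thm:qw}, $\limsup\theta\cdot Y(s)/\sqrt{2\log s}=1$. Using a
countable dense set of $\theta$, we see that all limit points of
$Y(s)/\sqrt{2\log s}$ lie in the unit ball and that every unit vector is one of
them. After deleting the extra coordinate, the limit set is the whole ball. This
is (b) for the polygonal interpolations along the partition. Refining the
partition and using the relative compactness, we get (b).
\end{proof}

\section{The martingales $X_q^I$ and their brackets}\label{s:mart}

In this section, all times lie in $[0,T_\eta]$ and all scales in $[\eta,1]$. Put
\[
 M_t^{x,h}=\frac1{\sqrt h}\int_0^t\one_{(x,x+h]}(B_s)\dd B_s,\qquad
 e_t^{x,h}=\frac1{\sqrt h}\int_0^{B_t}\one_{(x,x+h]}(y)\dd y .
\]
Then $\br{M^{x,h}}=\bar L^{x,h}$, and Tanaka's formula reads
\begin{equation}\label{eq:tanaka}
 U_t^{x,h}=2\big(M_t^{x,h}-e_t^{x,h}\big).
\end{equation}
We use the continuous version of $M$ given by this identity. By (H) and (M), we
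have $M\prec1$ and $\bar L\prec1$. Applying (M) on the intervals
$[k\Delta,(k+2)\Delta]$, we also get for $\Delta\in[\eta,1]$ that
\begin{equation}\label{eq:timereg}
 \sup_{|t-s|\le\Delta}\big(|M_t^{x,h}-M_s^{x,h}|
 +|\bar L_t^{x,h}-\bar L_s^{x,h}|\big)\prec\Delta^{1/4}.
\end{equation}

\begin{definition}
For $q\ge2$, let
\begin{align*}
 g_{q,h}(s,z)&=\frac{q2^q}h\int_{z-h}^zH_{q-1}\big(M_s^{x,h},\bar L_s^{x,h}\big)\dd x,\\
 X_q^I(t,h)&=\int_0^t\one_I(B_s)\,g_{q,h}(s,B_s)\dd B_s .
\end{align*}
\end{definition}

To multiply two Hermite martingales, fix $h'\le h$ and $u,u'\in(0,1]$. For
$z\in\R$, the intervals $J=(z-uh,z-uh+h]$ and $J'=(z-u'h',z-u'h'+h']$ contain $z$.
Write $M=M^{z-uh,h}$, $M'=M^{z-u'h',h'}$, and let $\bar L$, $\bar L'$ be their
brackets. Their mixed bracket is
\begin{equation}\label{eq:cross}
 k_s=\frac1{\sqrt{hh'}}\int_{J\cap J'}L_s^y\dd y,\qquad
 k_s-\omega L_s^z\prec\sqrt h,
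\end{equation}
where $\omega=|J\cap J'|/\sqrt{hh'}\le1$ does not depend on $z$. Define
$P_{ij}=P_{ij}(s,z)$ by
\[
 \exp\big(\theta M+\theta'M'-\tfrac12\theta^2\bar L-\theta\theta'k
 -\tfrac12\theta'^2\bar L'\big)=\sum_{i,j\ge0}\frac{\theta^i\theta'^j}{i!\,j!}P_{ij}.
\]
Then $P_{ij}\prec1$ and $P_{i0}=H_i(M,\bar L)$. Multiplying by
$e^{\theta\theta'k}$ gives
\begin{equation}\label{eq:product}
 H_i(M,\bar L)H_j(M',\bar L')
 =\sum_{n=0}^{i\wedge j}n!\binom in\binom jn k^nP_{i-n,j-n}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $(i,j)\ne(0,0)$ and $n\ge0$. Uniformly in $s$ and in intervals $I$,
\[
 \int_IP_{ij}(s,z)\dd z\prec h^{1/2},\qquad
 \int_I(L_s^z)^nP_{ij}(s,z)\dd z\prec h^{1/6}.
\]
\end{lemma}

\begin{proof}
We may assume that $I\subset[-R,R]$. By It\^o's formula,
$\mathrm dP_{ij}=iP_{i-1,j}\dd M+jP_{i,j-1}\dd M'$. By the stochastic Fubini
theorem, the first integral is a stochastic integral with respect to $B$, with
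integrand
\[
 \int_I\big(ih^{-1/2}\one_J(B_s)P_{i-1,j}
 +jh'^{-1/2}\one_{J'}(B_s)P_{i,j-1}\big)\dd z .
\]
The sets $\{z:B_s\in J\}$ and $\{z:B_s\in J'\}$ have lengths $h$ and $h'$. So the
integrand is $\prec\sqrt h$, and (M) gives the first bound.

For the second, cut $I$ into pieces of length at most $h^{1/3}$ and replace
$L_s^z$ on each piece by its value at the left endpoint. By (H), this changes the
integral by $\prec h^{1/6}$. There are $O(Rh^{-1/3})$ pieces, and each now
contributes $\prec h^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:approx}
We have $\sup_t|S_q^I(t,h)-X_q^I(t,h)|\prec\sqrt h$.
\end{lemma}

\begin{proof}
By \eqref{eq:tanaka} and \eqref{eq:hermite},
\[
 S_q^I(t,h)=\frac{2^q}{\sqrt h}\sum_{n=0}^q\binom qn
 \int_I(-e_t^{x,h})^nH_{q-n}\big(M_t^{x,h},\bar L_t^{x,h}\big)\dd x .
\]
The function $x\mapsto e_t^{x,h}$ is bounded by $\sqrt h$ and has total variation
at most $2\sqrt h$. So the integrals with $n\ge2$ are $\prec h$. The same holds for
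$n=1$, by an integration by parts and Lemma~\ref{lem:local}, since $q-1\ge1$.

By the stochastic Fubini theorem, the term with $n=0$ is
$\int_0^t\tilde g(s,B_s)\dd B_s$, where $\tilde g$ is defined like $g_{q,h}$ with
the integral taken over $[z-h,z]\cap I$. We have $\tilde g\prec1$, and
$\tilde g=\one_Ig_{q,h}$ unless $z$ is within distance $h$ of an endpoint of $I$.
The time that $B$ spends there is $\prec h$, and (M) completes the proof.
\end{proof}

The next lemma turns cancellation in space into cancellation along the path.

\begin{lemma}\label{lem:freeze}
Let $\phi(s,z)$ be a continuous adapted field and $\theta\in[\eta^{3/4},1]$.
Suppose that for all $\Delta\in[\eta,1]$,
\[
 \sup_{z,\,|s-s'|\le\Delta}|\phi(s,z)-\phi(s',z)|\prec\Delta^{1/4},\qquad
 \sup_{s,\,y<y'}\Big|\int_y^{y'}\phi(s,z)\dd z\Big|\prec\theta .
\]
Then $\sup_t\big|\int_0^t\one_I(B_s)\phi(s,B_s)\dd s\big|\prec\theta^{1/3}$ for
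every interval $I$.
\end{lemma}

\begin{proof}
Let $\Delta=\theta^{4/3}$ and $s_k=k\Delta$. Replacing $\phi(s,\cdot)$ by
$\phi(s_k,\cdot)$ on $[s_k,s_{k+1})$ costs $\prec\Delta^{1/4}=\theta^{1/3}$. The
function $\Phi_k(y)=\int_0^y\one_I(z)\phi(s_k,z)\dd z$ is
$\mathcal F_{s_k}$-measurable and locally Lipschitz, and $\sup|\Phi_k|\prec\theta$.
For $t\in[s_k,s_{k+1}]$, It\^o's formula, (H) and (M) give
\[
 \frac12\int_{s_k}^t\one_I(B_s)\phi(s_k,B_s)\dd s
 =\int_{B_{s_k}}^{B_t}\Phi_k(y)\dd y-\int_{s_k}^t\Phi_k(B_s)\dd B_s
 \prec\theta\sqrt\Delta .
\]
The sum over $k\le T_\eta/\Delta$ is $\prec\theta\Delta^{-1/2}=\theta^{1/3}$.
\end{proof}

\begin{proposition}\label{prop:bracket}
For $q,q'\ge2$ and $\eta\le h'\le h\le1$,
\[
 \sup_t\Big|\br{X_q^I(\cdot,h),X_{q'}^I(\cdot,h')}_t
 -\one_{\{q=q'\}}c_q^2\rho_q(h'/h)\,\alpha_q^I(t)\Big|\prec h'^{1/54}.
\]
\end{proposition}

\begin{proof}
The bracket equals $\int_0^t\one_I(B_s)(g_{q,h}g_{q',h'})(s,B_s)\dd s$. Both fields
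$\phi$ below satisfy the first hypothesis of Lemma~\ref{lem:freeze}, by
\eqref{eq:timereg} and (H).

\textit{Case 1: $h'\le h^3$.} Let $\phi=g_{q,h}g_{q',h'}$. By
Lemma~\ref{lem:local} at scale $h'$, the integrals of $g_{q',h'}(s,\cdot)$ over
intervals are $\prec\sqrt{h'}$. The moving average $g_{q,h}(s,\cdot)$ is $\prec1$
and has Lipschitz constant $\prec1/h$. Integrating by parts, we see that the
integrals of $\phi(s,\cdot)$ over intervals are $\prec\sqrt{h'}/h\le h'^{1/6}$.
By Lemma~\ref{lem:freeze}, the bracket is $\prec h'^{1/18}$. As
$\rho_q(h'/h)\le Ch'^{1/3}$ and $\alpha_q^I(T_\eta)\prec1$, the claim follows.

\textit{Case 2: $h'>h^3$.} In the notation of \eqref{eq:product},
\[
 g_{q,h}g_{q',h'}=qq'2^{q+q'}\int_0^1\!\!\int_0^1
 H_{q-1}(M,\bar L)H_{q'-1}(M',\bar L')\dd u\dd u' .
\]
Expand the product by \eqref{eq:product} and replace $k$ by $\omega L_s^z$, which
costs $\prec\sqrt h$ by \eqref{eq:cross}. By Lemma~\ref{lem:local}, each term
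containing some $P_{ij}$ with $(i,j)\ne(0,0)$ has integrals $\prec h^{1/6}$ over
intervals. A term with $P_{00}$ occurs only if $q=q'$, and it equals
\[
 q4^qq!\,(L_s^z)^{q-1}\int_0^1\!\!\int_0^1\omega^{q-1}\dd u\dd u' .
\]
For a given relative position of $J$ and $J'$, the point $z$ ranges over a set of
length $|J\cap J'|$. Therefore
\begin{align*}
 \int_0^1\!\!\int_0^1\omega^{q-1}\dd u\dd u'
 &=(hh')^{-\frac{q+1}2}\int_\R\big|(0,h]\cap(y,y+h']\big|^q\dd y\\
 &=(hh')^{-\frac{q+1}2}\Big((h-h')h'^q+\frac{2h'^{q+1}}{q+1}\Big)
 =\frac{2\rho_q(h'/h)}{q+1}.
\end{align*}
So Lemma~\ref{lem:freeze} applies with $\theta=h^{1/6}$ to
\[
 \phi=g_{q,h}g_{q',h'}-\one_{\{q=q'\}}\,qc_q^2\rho_q(h'/h)(L_s^z)^{q-1}.
\]
By \eqref{eq:clock}, this is the claim, since $h^{1/18}\le h'^{1/54}$.
\end{proof}

\section{Main result}\label{s:main}

We first show that martingales whose terminal brackets are almost deterministic
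can be coupled with a Gaussian sequence. Completing a bracket by independent noise
is a familiar device in the martingale central limit theorem (see \cite{Bol82}).
Here we apply it to infinitely many martingales at once.

\begin{lemma}\label{lem:coupling}
Let $Y_1,Y_2,\dots$ be continuous local $(\mathcal F_t)$-martingales with
$Y_i(0)=0$ and $\br{Y_i}_\infty<\infty$, and let $\Sigma$ be the covariance of a
centered Gaussian sequence. Let $\varepsilon_{ij}=\varepsilon_{ji}\ge0$ be numbers
with $d_i=\sum_j\varepsilon_{ij}<\infty$. Suppose that almost surely there is an
$i_0$ such that
\[
 |\br{Y_i,Y_j}_\infty-\Sigma_{ij}|\le\varepsilon_{ij}\qquad(i,j\ge i_0).
\]
Then, on an extension of the probability space, there is a centered Gaussian
sequence $(G_i)$ with covariance $\Sigma$ such that
$|Y_i(\infty)-G_i|=O(\sqrt{d_i\log i})$ almost surely.
\end{lemma}

\begin{proof}
Take $i_0$ minimal. Let $D=\operatorname{diag}(d_i)$ and
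$\Lambda(t)=\Sigma+D-(\br{Y_i,Y_j}_t)_{i,j}$. These matrices decrease in $t$ as
quadratic forms. On the indices $\ge i_0$, the matrix $\Lambda(\infty)$ is
diagonally dominant, hence nonnegative definite, and
$\Lambda_{ii}(\infty)\le2d_i$. Given $\mathcal F_\infty$, let
$(\zeta_i)_{i\ge i_0}$ be centered Gaussian with covariance $\Lambda(\infty)$, and
let $\zeta_i=0$ for $i<i_0$. Put $\xi_i=Y_i(\infty)+\zeta_i$.

Fix $k$, and let $\sigma$ be the infimum of the times at which $\Lambda(t)$ is not
nonnegative definite on the indices $\ge k$. This is a stopping time, and
$\Lambda(\sigma)$ is nonnegative definite on these indices by continuity. For
$i\ge k$, let $\xi_i^{(k)}=Y_i(\sigma)+\zeta_i^{(k)}$, where $\zeta^{(k)}$ is
conditionally centered Gaussian with covariance $\Lambda(\sigma)$. If $\theta$ is
finitely supported on the indices $\ge k$, the martingale
$M=\sum\theta_iY_i(\cdot\wedge\sigma)$ has bracket at most
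$\theta^\top(\Sigma+D)\theta$. Hence
\[
 \E e^{\mathrm i\theta\cdot\xi^{(k)}}
 =\E\big[e^{\mathrm iM_\infty+\frac12\br M_\infty}\big]
 e^{-\frac12\theta^\top(\Sigma+D)\theta}=e^{-\frac12\theta^\top(\Sigma+D)\theta}.
\]
So $\xi^{(k)}$ has the law of $(\xi_i')_{i\ge k}$, where
$\xi_i'=G_i+\sqrt{d_i}N_i$, the sequence $G$ is Gaussian with covariance $\Sigma$,
and the $N_i$ are independent standard Gaussians, independent of $G$.

On $\{i_0\le k\}$ we have $\sigma=\infty$, and $\xi^{(k)}$ and $(\xi_i)_{i\ge k}$
have the same conditional law given $\mathcal F_\infty$. The total variation
distance in Theorem~\ref{thm:gold} is thus at most $\Prob(i_0>k)$, which tends to
zero. By that theorem and the transfer theorem \cite[Thm.~6.10]{Kal02}, we can
construct $G$ and $(N_i)$ on an extension so that $\xi_i=\xi_i'$ for all large
$i$. By the Borel--Cantelli lemma, both $\zeta_i$ and $\sqrt{d_i}N_i$ are
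$O(\sqrt{d_i\log i})$.
\end{proof}

We prove Theorem~\ref{thm:main} in the following joint and localized form, which
is needed in Section~\ref{s:general}.

\begin{theorem}\label{thm:joint}
Let $q$ range over a finite set of integers $\ge2$, and $I$ over a finite family
of disjoint intervals with nonempty interior. On an extension of the probability
space there are independent copies $\Gamma_q^I$ of the fields \eqref{eq:gamma},
built from independent Brownian sheets, such that almost surely, for all $q$, $I$
and $T$,
\[
 \sup_{t\le T}\big|S_q^I(t,h)-\Gamma_q^I(\alpha_q^I(t),h)\big|=O(h^{1/400})
 \qquad(h\to0).
\]
\end{theorem}

\begin{proof}
Put $\kappa=1/165$ and $K_n=\lceil2^{\kappa n}\rceil$. At level $n\ge1$ we take
$\eta=2^{-n}$. By the Borel--Cantelli lemma, if $2^{O(n)}$ quantities at level $n$
are $\prec y_n$, then almost surely their maximum is $O(2^{\varepsilon n}y_n)$ for
every $\varepsilon>0$.

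\textit{Step 1: the grid.} Choose $t_k\uparrow\infty$ with
$\Prob(\min_{q,I}\alpha_q^I(t_k)\le k)\le2^{-k}$. Let $A_n$ be the largest $k\le n$
with $t_k\le T_\eta$, or $0$ if there is none. Then $A_n\uparrow\infty$ and, almost
surely, $\min_{q,I}\alpha_q^I(T_\eta)>A_n$ for all large $n$. The indices of level
$n$ are the tuples $i=(q,I,a,h)$ with
\[
 a\in\{k/K_n:1\le k\le A_nK_n\},\qquad h\in\{2^{-n}(1+k/K_n):0\le k<K_n\}.
\]
There are $O(n2^{2\kappa n})$ of them. Enumerate the indices by increasing level,
and write $n_i$ for the level of $i$. Set
\[
 \tau_q^I(a)=\inf\{t:\alpha_q^I(t)\ge a\},\qquad
 Y_i(t)=X_q^I\big(t\wedge\tau_q^I(a),h\big).
\]
Let $\Sigma$ be the covariance of the variables $\Gamma_q^I(a,h)$ for independent
sheets.

\textit{Step 2: the coupling.} Martingales with different intervals $I$ have
bracket zero. For two indices with the same interval, apply
Proposition~\ref{prop:bracket} with $\eta=2^{-(n_i\vee n_j)}$, at the smaller of
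the two stopping times. If both levels are large, this time is at most $T_\eta$.
Together with \eqref{eq:cov}, we find that almost surely, for all large $i$ and
$j$,
\[
 |\br{Y_i,Y_j}_\infty-\Sigma_{ij}|\le\varepsilon_{ij}:=2^{-(n_i\vee n_j)/55}.
\]
Since $1/55-2\kappa=\kappa$, we have $d_i\le Cn_i2^{-\kappa n_i}$. Also
$\log i\le Cn_i$. Lemma~\ref{lem:coupling} and the transfer theorem provide
independent sheets such that, almost surely, uniformly over the indices of level
$n$,
\begin{equation}\label{eq:grid}
 X_q^I(\tau_q^I(a),h)-\Gamma_q^I(a,h)=O(n2^{-\kappa n/2}).
\end{equation}

\textit{Step 3: interpolation.} We drop $q$ and $I$ from the notation. For
$h\in[\eta,2\eta)$, let $h_0$ be the largest grid scale of level $n$ with
$h_0\le h$. As $1-\rho_q(h_0/h)\le CK_n^{-2}$, Proposition~\ref{prop:bracket} gives
\[
 \br{X(\cdot,h)-X(\cdot,h_0)}_{T_\eta}\prec\eta^{2\kappa}+\eta^{1/54}.
\]
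By (M) and Lemma~\ref{lem:approx}, $S(t,h)-S(t,h_0)\prec\eta^\kappa$ for each such
$h$. By (N) this holds uniformly in $h$ and $t\le T_\eta$. Using
Lemma~\ref{lem:approx} again,
\[
 \sup_{t\le T_\eta,\,h}|S(t,h)-X(t,h_0)|\prec\eta^\kappa .
\]
By Proposition~\ref{prop:bracket}, the bracket of $X(\cdot,h_0)$ grows by
$\prec\eta^\kappa$ between the stopping times $\tau(k/K_n)\wedge T_\eta$ and
$\tau((k+1)/K_n)\wedge T_\eta$. By (M), the oscillation of $X(\cdot,h_0)$ between
these times is $\prec\eta^{\kappa/2}$. Finally, by \eqref{eq:cov} and Kolmogorov's
criterion, the oscillation of $\Gamma$ on each grid cell of level $n$ is
$\prec\eta^{\kappa/2}$.

For fixed $T$ and large $n$, we have $T\le T_\eta$ and $\alpha(T)\le A_n$.
Combining the three estimates with \eqref{eq:grid}, we get an error
$O(2^{\varepsilon n}2^{-\kappa n/2})$ for every $\varepsilon>0$. Since
$\kappa/2=1/330$, the theorem follows.
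\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) The law of $(a,\lambda)\mapsto\Gamma_q(a,\lambda h)$ does not depend on $h$.
For $\lambda$ in a bounded set and small $h$, this field is independent of
\[
 \mathcal W_\varepsilon=\sigma\big(W(a,r)-W(a,\varepsilon):a\ge0,\ r\ge\varepsilon\big).
\]
These $\sigma$-fields increase to $\sigma(W)$ as $\varepsilon\to0$. So for any
bounded random variable $\xi$, the conditional expectation $\E[\xi|W]$ is an $L^1$
limit of $\mathcal W_\varepsilon$-measurable variables. It follows that
$\Gamma_q(\cdot,\cdot\,h)$ converges stably to an independent copy. Now compose
with $\alpha_q$ and use Theorem~\ref{thm:main}. The same argument applies jointly
to the family in Theorem~\ref{thm:joint}.

(ii) This follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:strassen}(b).

(iii) By (ii), we may assume that $\varphi\to\infty$, and we may replace
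$\varphi(s)$ by $\varphi(s)\wedge s$. The functions $\varphi\pm1/\varphi$ are then
eventually increasing, their integrals converge or diverge with that of $\varphi$,
and $e^{-s/400}=o(1/\varphi(s))$. Theorems~\ref{thm:main} and~\ref{thm:qw} thus
show that for each fixed $a>0$, the test holds almost surely at the time
$\alpha_q^{-1}(a)$.

By \eqref{eq:clock}, $\alpha_q$ is absolutely continuous, and its derivative is
positive almost everywhere. So preimages of null sets under $\alpha_q$ are null.
By Fubini's theorem, (iii) holds for Lebesgue-almost every $t$.

To reach a given $t$, write $\bar S=S_q/(c_q\sqrt{\alpha_q})$. By Brownian scaling,
the processes $h\mapsto\bar S(t,h)$ and $h\mapsto\bar S(\lambda^2t,\lambda h)$
have the same law. Choose $\lambda\in(1,e)$ such that (iii) holds at time
$\lambda^2t$ for both $\varphi$ and $\varphi(\cdot+1)$. The function
$\varphi(\cdot+\log\lambda)$ lies between these two, which proves (iii) at
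time~$t$.
\end{proof}

\begin{remark}\hfill
\begin{enumerate}
\item[1.] For $q=2$ and $q=3$, Corollary~\ref{cor:main}(ii) says that almost
surely, for all $t$,
\begin{align*}
 \limsup_{h\to0}\frac{\int(L_t^{x+h}-L_t^x)^2\dd x-4ht}{h^{3/2}\,b(h)}
 &=\sqrt{\tfrac{64}3\alpha_2(t)},\\
 \limsup_{h\to0}\frac{\int(L_t^{x+h}-L_t^x)^3\dd x}{h^2\,b(h)}
 &=\sqrt{192\,\alpha_3(t)} .
\end{align*}
\item[2.] In \cite{Cam17}, $t$ may be replaced by a stopping time at which the
local time has a suitable semimartingale decomposition. Theorem~\ref{thm:main} and
parts (i) and (ii) of its corollary are uniform in $t$, so they apply at every
finite random time. By the Dambis--Dubins--Schwarz theorem, they also apply to the
local times of every continuous local martingale.
\item[3.] The sheet $W$ cannot be independent of $B$, because $S_q$ is a function
of $B$. Independence appears only in the limit.
\item[4.] We have not optimized the exponent $1/400$, and we do not know its best
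value. For general $f$, we prove neither a polynomial coupling rate nor an
integral test.
\end{enumerate}
\end{remark}

\section{General functions of the increments}\label{s:general}

Fix $f$ as in \eqref{eq:f}, $T>0$ and $K\ge T\vee1$. Let $\Omega_K$ be the event
that $\sup_{t\le T}|B_t|\le K$ and
\[
 |L_t^x-L_s^y|\le K(|t-s|+|x-y|)^{1/3}\qquad(s,t\le T,\ x,y\in\R).
\]
Then $\Prob(\Omega_K)\to1$ as $K\to\infty$, and $L_T^x\le K^2$ on $\Omega_K$. In
this section, constants depend only on $f$, $T$ and $K$ unless indicated, and all
integrals in $x$ run over $[-K-1,K]$.

A \emph{profile} is a solution of \eqref{eq:besq}, in some filtration $(\cG_x)$,
which vanishes on $(-\infty,-K]$ and whose dimension $\delta$ is a deterministic
step function with values in $\{0,2,4,6,8\}$ and at most six jumps. On $\Omega_K$,
the variables $m$ and $r$ of Theorem~\ref{thm:rk} lie in $[-K,K]$. Together with
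the Markov property at time $t$, that theorem gives, for $\Psi\ge0$,
\begin{equation}\label{eq:transfer}
\begin{aligned}
 \int_0^T\E[\one_{\Omega_K}\Psi(L_t)]\dd t&\le C\sup\E\Psi(Z),\\
 \iint_{0<t<t'<T}\E[\one_{\Omega_K}\Psi(L_t,L_{t'})]\dd t\dd t'
 &\le C\sup\E\Psi(Z,Z+Z').
\end{aligned}
\end{equation}
The suprema are over independent profiles $Z,Z'$ such that $Z+Z'$ is a profile in
their joint filtration.

We remove the first Hermite component of $f$ with the primitive
\[
 F(z)=\int_0^{\sqrt z}f_1(y^2)\dd y,
\]
which also appears in \cite[Prop.~2.2]{CLP24}. By \eqref{eq:f}, $f_0$ and $f_1$
vanish at zero and are $\gamma$-H\"older in $\sqrt z$, with polynomially growing
constants. The heat equation gives, for $k\ge1$ and $z>0$,
\begin{equation}\label{eq:Fder}
 F^{(k)}(z)=2^{k-1}(2\sqrt z)^{1-2k}\E[f(2\sqrt zN)H_{2k-1}(N,1)],
\end{equation}
so that $|F^{(k)}(z)|\le Cz^{(1+\gamma)/2-k}(1+z)^C$ for $0\le k\le3$. For a
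function $Z$ and $h\le1$, set $U=(Z_{x+h}-Z_x)/\sqrt h$,
$\bar Z=h^{-1}\int_x^{x+h}Z_y\dd y$ and
\[
 G_x^h(Z)=f(U)-f_0(Z_x)-\frac{F(Z_{x+h})-F(Z_x)}{\sqrt h}.
\]
For $Z=L_t$ on $\Omega_K$, the last term integrates to zero. Hence
\begin{equation}\label{eq:VG}
 V(t,h)=h^{-1/2}\int G_x^h(L_t)\dd x\qquad\text{on }\Omega_K .
\end{equation}

\begin{lemma}\label{lem:step}
Let $Z$ be a profile and $h\le1$. Condition on $\cG_x$, and suppose that
$Z_x=z\le K^2$. Put $N=(\beta_{x+h}-\beta_x)/\sqrt h$, $G=G_x^h(Z)$ and
\[
 \Phi(z,N)=f(2\sqrt zN)-f_0(z)-f_1(z)N .
\]
Then, for $p\ge2$:
\begin{enumerate}
\item[(a)] $\norm U_p+\norm{\bar Z}_p+\norm G_p\le Cp^C$ and
$\norm{U-2\sqrt zN}_p+\norm{\bar Z-z}_p\le C_p\sqrt h$;
\item[(b)] $\norm{G-\Phi(z,N)}_2\le Ch^{\gamma/2}$;
\item[(c)] if $z>0$ and $\delta$ is constant on $(x,x+h)$, then
$|\E G|\le Ch^{(1+\gamma)/2}z^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
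Let $a=\sup_{x\le y\le x+h}\norm{Z_y-z}_p$. The Burkholder--Davis--Gundy
inequality gives $a\le8h+C\sqrt{ph(z+a)}$, and so
\begin{equation}\label{eq:bdg}
 \norm{Z_y-z}_p\le C(\sqrt{phz}+ph),\qquad
 \norm{\sqrt{Z_y}-\sqrt z}_p\le Cp\sqrt h .
\end{equation}
The second bound follows from the first by treating $z\ge h$ and $z<h$ separately.
Since
\[
 U-2\sqrt zN=h^{-1/2}\int_x^{x+h}\big(\delta(y)\dd y+2(\sqrt{Z_y}-\sqrt z)\dd\beta_y\big),
\]
we obtain (a).

For (b), put $\Delta=(\sqrt{Z_{x+h}}-\sqrt z)/\sqrt h$. Up to errors
$O(h^{\gamma/2})$ in $L^2$, we have $f(U)=f(2\sqrt zN)$ and
$h^{-1/2}(F(Z_{x+h})-F(z))=f_1(z)\Delta$. Moreover,
$2\sqrt z(\Delta-N)=U-2\sqrt zN-\sqrt h\Delta^2$. Thus
\[
 \norm{\Delta-N}_2\le C\min(1,\sqrt{h/z})\le C(h/z)^{\gamma/2}.
\]
As $|f_1(z)|\le Cz^{\gamma/2}$, this proves (b).

For $z\le h$, (c) follows from (b), because $\E\Phi(z,N)=0$. Let $z>h$, and put
$\varepsilon=\sqrt{h/z}$ and $Y=U/(2\sqrt z)$. By \eqref{eq:bdg}, the moments of
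$Y$ are bounded uniformly. The density of $\sqrt{Z_{x+h}/z}$ at $r>0$ is
\cite[Ch.~XI, \S1]{RY99}
\[
 \varepsilon^{-2}r^{\delta/2}e^{-(1+r^2)/2\varepsilon^2}I_{\delta/2-1}(r/\varepsilon^2).
\]
Use $I_\nu(s)=e^s(2\pi s)^{-1/2}(1+O(1/s))$ and substitute $r^2=1+2\varepsilon y$.
For small $\varepsilon$ and $|y|\le\varepsilon^{-1/4}$, the density of $Y$ at $y$
is then
\[
 \frac{e^{-y^2/2}}{\sqrt{2\pi}}\Big(1+\frac\varepsilon2\big(H_3(y,1)+\delta y\big)
 +O\big(\varepsilon^2(1+y^6)\big)\Big).
\]
We have $|f(2\sqrt zy)|\le Cz^{\gamma/2}(1+|y|)^C$. By the moment bounds, the
region $|y|>\varepsilon^{-1/4}$ contributes $O(z^{\gamma/2}\varepsilon^2)$ to
$\E f(U)$. With \eqref{eq:Fder}, we get
\begin{equation}\label{eq:mean}
 \E f(U)=f_0(z)+\sqrt h\,\big(2zF''(z)+\delta F'(z)\big)+O(z^{\gamma/2}\varepsilon^2).
\end{equation}
This is trivially true when $\varepsilon$ is bounded below. Next, write
$Z_{x+h}=z(1+w)$ with $w=2\varepsilon Y$. Then $\E w=\delta\varepsilon^2$ and
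$\E w^2=4\varepsilon^2+O(\varepsilon^4)$. The second order Taylor expansion of $F$
at $z$ has a remainder of at most $Cz^{(1+\gamma)/2}|w|^3(1+|w|)^C$; for $|w|>1/2$,
bound each term separately. Therefore
\[
 h^{-1/2}\E[F(Z_{x+h})-F(z)]=\sqrt h\,\big(2zF''(z)+\delta F'(z)\big)
 +O(z^{\gamma/2}\varepsilon^2).
\]
Subtracting this from \eqref{eq:mean} gives
$|\E G|\le Chz^{\gamma/2-1}\le Ch^{(1+\gamma)/2}z^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $Z$ be a profile, $p\ge4$, $h\le1$ and $\eta\le1/2$.
\begin{enumerate}
\item[(a)] $\big\|h^{-1/2}\int\one_{\{Z_x\le K^2\}}\big|\E[G_x^h(Z)|\cG_x]\big|\dd x
\big\|_p\le Cph^{\gamma/2}$.
\item[(b)] Let $(D_x)$ be a measurable process such that $D_x$ is
$\cG_{x+2\eta}$-measurable, $\E[D_x^2|\cG_x]\le v^2$ and $\norm{D_x}_p\le A$. Then
\[
 \Big\|\eta^{-1/2}\int\big(D_x-\E[D_x|\cG_x]\big)\dd x\Big\|_p
 \le C\sqrt p\,v+CpA\eta^{1/4}.
\]
\end{enumerate}
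\end{lemma}

\begin{proof}
(a) The points $x$ for which $\delta$ jumps in $(x,x+h)$ have measure at most $6h$
and contribute $O(\sqrt h)$. Among the other points, those with $Z_x=0$ have
$G_x^h=0$ if $\delta=0$, and they form a null set if $\delta\ge2$. By
Lemma~\ref{lem:step}(c), it remains to bound
$\int\one_{\{Z_x>0\}}Z_x^{-1/2}\dd x$ by $Cp$ in $L^p$. On an interval where
$\delta$ is constant, $\sqrt Z$ is a Bessel process, so that
\[
 \tfrac{\delta-1}2\one_{\{Z_x>0\}}Z_x^{-1/2}\dd x
 =\mathrm d\sqrt{Z_x}-\one_{\{Z_x>0\}}\dd\beta_x .
\]
As $\delta\ne1$, the bound follows.

(b) Write the integral as an integral over $y\in[0,2\eta)$ of the sums over
$x\in y+2\eta\mathbb Z$. Each sum consists of at most $C/\eta$ martingale
differences. By Theorem~\ref{thm:pin}, its norm is at most
$C\sqrt{p/\eta}\,v+CpA\eta^{-1/p}$.
\end{proof}

Let $\operatorname{osc}_n(\eta)$ be the supremum of $|V(t,h)-V(t',h')|$ over
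$t,t'\le T$ and $h,h'\in[\eta,2\eta]$ with $|t-t'|\le2^{-n}T$ and
$|h-h'|\le2^{-n}\eta$. Divide $[0,T]\times[\eta,2\eta]$ into $4^n$ equal
rectangles, with $2^n$ along each side, and call them the cells of level $n$. Let
$V_n$ be the function which on each cell equals the average of $V$ over it.

\begin{proposition}\label{prop:osc}
There is a $p_0$ such that for $p\ge p_0$, $n\ge1$ and $\eta\le1/2$,
\[
 \norm{\one_{\Omega_K}\operatorname{osc}_n(\eta)}_p
 \le C\sqrt p\,2^{-n\gamma/12}+Cp^C\eta^{\gamma/8}.
\]
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $d\le1$ and $h,h'\in[\eta,2\eta]$ with $|h-h'|\le d\eta$. We
claim that for $p\ge4$,
\begin{multline}\label{eq:incr}
 \Big(\iint_{|t-t'|\le dT}\E\big[\one_{\Omega_K}|V(t,h)-V(t',h')|^p\big]\dd t\dd t'\Big)^{1/p}\\
 \le C\sqrt p\,d^{\gamma/6}+Cp^C\eta^{\gamma/4},
\end{multline}
where $t,t'\in[0,T]$. By symmetry, take $t<t'$. On $\Omega_K$ we have
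$L_{t'}-L_t\le K^2d^{1/3}$. By \eqref{eq:VG} and \eqref{eq:transfer}, it suffices
to bound $\eta^{-1/2}\int D_x\dd x$ in $L^p$, where $\tilde Z=Z+Z'$ and
\[
 D_x=\one_{\{\tilde Z_x\le K^2,\ Z'_x\le K^2d^{1/3}\}}
 \Big(\sqrt{\eta/h}\;G_x^h(Z)-\sqrt{\eta/h'}\;G_x^{h'}(\tilde Z)\Big).
\]
Condition on $\cG_x$ and assume that the indicator equals one. Let $z,U,N$ be the
quantities of Lemma~\ref{lem:step} for $(Z,h)$, and $\tilde z,\tilde U,\tilde N$
those for $(\tilde Z,h')$. Put $\theta=d^{1/6}+\sqrt\eta$. We have
$\norm{Z_{x+h}-Z_{x+h'}}_4\le C\sqrt{d\eta}$, and \eqref{eq:bdg} applies to $Z'$.
So $\norm{U-\tilde U}_4\le C\theta$. By Lemma~\ref{lem:step}(a),
\[
 \norm{\sqrt zN-\sqrt{\tilde z}\tilde N}_4\le C\theta .
\]
As $|\sqrt z-\sqrt{\tilde z}|\le C\theta$, we get
$\sqrt z\norm{N-\tilde N}_2\le C\theta$. Since $\norm{N-\tilde N}_2\le2$, this
gives $|f_1(z)|\norm{N-\tilde N}_2\le C\theta^\gamma$. The H\"older continuity of
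$f$, $f_0$ and $f_1$ now yields
$\norm{\Phi(z,N)-\Phi(\tilde z,\tilde N)}_2\le C\theta^\gamma$. By
Lemma~\ref{lem:step}(b), $\E[D_x^2|\cG_x]\le C\theta^{2\gamma}$. Also
$\norm{D_x}_p\le Cp^C$. The two parts of Lemma~\ref{lem:sum} prove
\eqref{eq:incr}.

\textit{Step 2.} We chain by averages, as in \cite{GRR70}. By Jensen's inequality
and \eqref{eq:incr}, summed over the cells,
\[
 \norm{\one_{\Omega_K}\sup|V_{k+1}-V_k|}_p
 \le C2^{4k/p}\big(\sqrt p\,2^{-k\gamma/6}+p^C\eta^{\gamma/4}\big).
\]
The same bound holds for the largest difference of $V_k$ between neighbouring
cells. On $\Omega_K$, the function $V$ is $\gamma/6$-H\"older on
$[0,T]\times[\eta,2\eta]$ with constant $C\eta^{-C}$. Hence $|V-V_k|\le C\eta$
there for $k\ge k_\eta=\lceil C\log(1/\eta)\rceil$, and we may assume
$n\le k_\eta$. Choose $p_0\ge48/\gamma$ such that
$2^{4k_\eta/p_0}\le C\eta^{-\gamma/16}$. Summing over $n\le k\le k_\eta$ gives the
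proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textit{Step 1: approximation by Hermite statistics.} Let $v\in(0,1)$. By
Parseval's identity, $z\mapsto(f_j(z))_{j\ge2}$ is continuous from $[0,K^2]$ to
$\ell^2$, and it vanishes at zero. Truncate the sequence and cut it off near
$z=0$. This gives continuous functions $w_j$, vanishing for $j>J$, and a $\nu>0$
such that
\begin{equation}\label{eq:weights}
 \sum_{j\ge2}\big(f_j(z)-\sqrt{j!}\,(4z)^{j/2}w_j(z')\big)^2\le v^2
\end{equation}
whenever $z,z'\le K^2$ and $|z-z'|\le K\nu^{1/3}$. Partition $[-K-1,K)$ into
intervals $I_k=[x_k,x_{k+1})$ of length at most $\nu$, and put
\[
 \tilde V(t,h)=\sum_k\sum_{j=2}^Jw_j(L_t^{x_k})\,S_j^{I_k}(t,h).
\]
We claim that for $p\ge4$ and $h\in[\eta,2\eta]$,
\begin{equation}\label{eq:close}
 \Big(\int_0^T\E\big[\one_{\Omega_K}|V(t,h)-\tilde V(t,h)|^p\big]\dd t\Big)^{1/p}
 \le C\sqrt p\,v+C_vp^{C_v}\eta^{\gamma/4},
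\end{equation}
with $C$ independent of $v$. By \eqref{eq:transfer}, it suffices to bound
$h^{-1/2}\int D_x\dd x$ in $L^p$, where, for $x\in I_k$,
\[
 D_x=\one_{\{Z_x\vee Z_{x_k}\le K^2,\ |Z_x-Z_{x_k}|\le K\nu^{1/3}\}}
 \Big(G_x^h(Z)-\sum_{j=2}^Jw_j(Z_{x_k})H_j(U,4\bar Z)\Big).
\]
We have $\Phi(z,N)=\sum_{j\ge2}f_j(z)H_j(N,1)/\sqrt{j!}$. So
Lemma~\ref{lem:step} and \eqref{eq:weights} give
$\E[D_x^2|\cG_x]^{1/2}\le v+C_v\eta^{\gamma/2}$ and $\norm{D_x}_p\le C_vp^{C_v}$.

Further, $U$ is the sum of a martingale increment $\mu$ with bracket $4\bar Z$ and
a deterministic term of size at most $8\sqrt h$. For $j\ge2$, both
$H_j(\mu,4\bar Z)$ and $H_{j-1}(\mu,4\bar Z)$ have conditional mean zero. By
\eqref{eq:hermite}, $\E[H_j(U,4\bar Z)|\cG_x]=O(h)$ on $\{Z_x\le K^2\}$. Now
Lemma~\ref{lem:sum} proves \eqref{eq:close}.

\textit{Step 2: almost sure bounds.} Take $\eta=2^{-k}$ and $p=2\log k$. A random
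variable exceeds $e$ times its $L^p$ norm with probability at most
$e^{-p}=k^{-2}$, and $\sqrt p\sim b(h)$ for $h\in[\eta,2\eta]$. By
Proposition~\ref{prop:osc} and the Borel--Cantelli lemma, almost surely on
$\Omega_K$,
\[
 \limsup_{h\to0}\sup_{t\le T}|V-V_n|/b(h)\le C2^{-n\gamma/12}.
\]
Let $\tilde V_n$ denote the cell averages of $\tilde V$. By Jensen's inequality,
the $L^p$ norm of $\one_{\Omega_K}\sup|V_n-\tilde V_n|$ is at most $C4^{n/p}$ times
the right side of \eqref{eq:close}. As $4^{n/p}\to1$ for fixed $n$, the same
argument gives
\[
 \limsup_{h\to0}\sup_{t\le T}|V_n-\tilde V_n|/b(h)\le Cv,
\]
with $C$ independent of $n$. By Theorem~\ref{thm:joint}, uniformly in $t\le T$,
\begin{equation}\label{eq:tildeV}
 \tilde V(t,h)=\sum_{k,j}w_j(L_t^{x_k})\,
 \Gamma_j^{I_k}\big(\alpha_j^{I_k}(t),h\big)+o(1).
\end{equation}
Lemma~\ref{lem:strassen} and the continuity in $t$ of the weights and clocks show
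that $\limsup_{h\to0}\sup_t|\tilde V-\tilde V_n|/b(h)$ tends to zero as
$n\to\infty$. Altogether, almost surely on $\Omega_K$,
\begin{equation}\label{eq:asclose}
 \limsup_{h\to0}\sup_{t\le T}|V(t,h)-\tilde V(t,h)|/b(h)\le Cv .
\end{equation}

\textit{Step 3: the limit set.} The sum in \eqref{eq:tildeV} is a continuous linear
function of $(\Gamma_j^{I_k}(\cdot,h))_{j,k}$. By Lemma~\ref{lem:strassen}(b),
$\tilde V(\cdot,h)/b(h)$ is almost surely relatively compact. Its limit set
$\tilde\cC$ is a linear image of Strassen's ball. It is therefore compact and
convex, with support function $\mu\mapsto(\iint\tilde\cK\dd\mu\dd\mu)^{1/2}$, where
\[
 \tilde\cK(s,t)=\sum_{k,j}c_j^2\,w_j(L_s^{x_k})w_j(L_t^{x_k})\,\alpha_j^{I_k}(s\wedge t).
\]
This statement involves only $B$, so it holds on the original space, simultaneously
for a sequence of values of $v$ tending to zero.

The kernel $\tilde\cK$ is obtained from \eqref{eq:kernel} by replacing
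$f_j(L_t^x)$ with $\sqrt{j!}\,(4L_t^x)^{j/2}w_j(L_t^{x_k})$ for $x\in I_k$, and
likewise at time $s$. By \eqref{eq:weights} and the Cauchy--Schwarz inequality,
$|\tilde\cK-\cK|\le Cv$ on $\Omega_K$. In particular, $\cK$ is continuous and
nonnegative definite.

Let $v\to0$ in \eqref{eq:asclose}. On $\Omega_K$, it follows that
$V(\cdot,h)/b(h)$ is relatively compact and that its limit set is the Hausdorff
limit of the sets $\tilde\cC$. This limit is compact and convex, with support
function $(\iint\cK\dd\mu\dd\mu)^{1/2}$. A compact convex subset of $C[0,T]$ is
determined by the values of its support function at finitely supported measures.
So the limit set is $\cC_T$. Letting $K\to\infty$, and then taking point masses
for $\mu$, proves the almost sure assertions.

\textit{Step 4: stable convergence.} Since $V(0,h)=0$, Proposition~\ref{prop:osc}
with $p=p_0$ shows that $V(\cdot,h)$ is tight in $C[0,T]$ as $h\to0$. Let $\phi$ be
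a bounded measurable function. By the joint form of Corollary~\ref{cor:main}(i),
$\int_0^T\phi(t)\tilde V(t,h)\dd t$ converges stably to a conditionally centered
Gaussian variable with variance $\iint\phi(s)\phi(t)\tilde\cK(s,t)\dd s\dd t$. Use
\eqref{eq:close} with $p=4$, and let $v\to0$ and then $K\to\infty$. We obtain the
same convergence for $V$, with $\cK$ in place of $\tilde\cK$. These integrals
determine the conditional law of a continuous process, which completes the proof.
\end{proof}

\end{document}
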